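\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\RHhom}{\mathrm{R}\mathcal{H}om}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\sPerf}{\mathrm{sPerf}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\TVS}{\mathrm{TVS}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\enr}{\mathrm{enr}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\LL}{\mathrm{L}}
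\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\uQ}{\underline{\mathbf{Q}}_p}
\newcommand{\sa}{\mathcal{A}}
\newcommand{\scc}{\mathcal{C}}
\newcommand{\sd}{\mathcal{D}}
\newcommand{\se}{\mathcal{E}}
\newcommand{\sff}{\mathcal{F}}
\newcommand{\sg}{\mathcal{G}}
\newcommand{\sk}{\mathcal{K}}
\newcommand{\sm}{\mathcal{M}}
\newcommand{\sn}{\mathcal{N}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\spp}{\mathcal{P}}
\newcommand{\sy}{\mathcal{Y}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}
\title[Fully-faithfulness for Topological Vector Spaces]
{A short proof of fully-faithfulness for Topological Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colmez and Nizio{\l} which embeds
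complexes of pro-\'etale $\uQ$-sheaves, as well as perfect complexes on the
Fargues--Fontaine curve, into Topological Vector Spaces. The original proof
relies on a theorem of Ansch\"utz--Le Bras and, through it, on Breen's
computation of the self-extensions of the additive group. We replace both by a
vanishing statement that comes from the fact that the $p$-th roots of unity add
up to zero.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$. Let $C$ be the completed algebraic closure of a complete
discretely valued field of characteristic $(0,p)$ whose residue field is
perfect.

The $p$-adic pro-\'etale cohomology of a rigid analytic variety can be made to
vary over perfectoid spaces over $C$ in two ways. It defines a Vector Space
(VS), that is, a complex of pro-\'etale $\uQ$-sheaves. It also defines a
Topological Vector Space (TVS), that is, a complex of presheaves with condensed
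values whose restriction maps depend continuously on the morphism. The duality
theorem of \cite{CGN} and the $C_{\rm st}$-theorem of \cite{CGLN} are first
proved on the Fargues--Fontaine curve and then carried over to TVS's. The
transfer is based on the following theorem\footnote{We write $\sPerf_C$ for the
category of strictly totally disconnected perfectoid spaces over $C$, and $X_S$
for the Fargues--Fontaine curve of $S^\flat$. The categories and the functors
are recalled in Sections \ref{sec-tvs} and \ref{sec-proj}.}, of which we give a
new proof.

\begin{theorem}[Colmez--Nizio{\l} {\cite[Th.~1.1]{CN}}]\label{main}
Let $S\in\sPerf_C$.
\begin{enumerate}
\item {\rm(Vector Spaces)} For all $\sff,\sg\in\sd(S_{\proet},\Q_p)$, the
canonical map
$$
\R\pi_*\RHhom_{\VS}(\sff,\sg)\to\RHhom_{\TVS}(\R\pi_*\sff,\R\pi_*\sg)
$$
is a quasi-isomorphism. In particular,
$\R\pi_*:\sd(S_{\proet},\Q_p)\to\underline{\sd}(S,\Q_p)$ is fully faithful.
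\item {\rm(Perfect complexes)} For all $\sff,\sg\in\Perf(X_S)$, the canonical
map
$$
\R\tau_*\RHhom_{\FF}(\sff,\sg)\to\RHhom_{\TVS}(\R\tau_*\sff,\R\tau_*\sg)
$$
is a quasi-isomorphism. In particular,
$\R\tau_*:{\rm QCoh}(X_S)\to\underline{\sd}(S,\Q_p)$ is fully faithful on
$\Perf(X_S)$.
\item {\rm(Nuclear complexes)} On ${\rm Nuc}(X_S)$, there is a natural
equivalence $\R\tau_*\simeq\R\pi_*\R\tau'_*$, where
$\R\tau'_*:{\rm Nuc}(X_S)\to\sd(S_{\proet},\Q_p)$ is the algebraic projection.
\end{enumerate}
\end{theorem}

In \cite{CN}, claim (1) is proved with a family of adjunctions indexed by
extremally disconnected sets, and claim (3) by comparing two enrichments on
explicit resolutions. Claim (2) is reduced to its analog for Vector Spaces, a
theorem of Ansch\"utz--Le Bras \cite[Cor.~3.10]{AnLB}. This analog is the deep
part: it is deduced from Breen's computation \cite{Br} of all the
self-extensions of the additive group on the perfect site in
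characteristic~$p$.

We use neither of these two theorems, and no resolution of Mac Lane or
Breen--Deligne type. The proof is based on two observations.

\vskip2mm
($\bullet$) {\em The topology can be forgotten.} TVS's are sheaves on an
ordinary site. All the objects in the theorem are rigid, and forgetting the
topology is fully faithful on rigid objects. This gives claims (1) and (3), with
no enrichments to compare, and reduces claim (2) to Vector Spaces.

\vskip2mm
($\bullet$) {\em No nonzero higher Ext-group has to be computed.} Claim (2) is
local on the curve in the variable $\sg$. Perfect complexes are generated by
$\so$ and by the structure sheaf of any one untilt, so we may choose this untilt
outside the annulus on which we work. We are left with showing that
$\RHhom_{\VS}(\GG_a,\BB_I)=0$, where $\GG_a$ is the additive group of the untilt
and $\BB_I$ is the sheaf of functions on the annulus. Now, the perfectoid torus
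acts on $\GG_a$. If $\gamma$ is a point of the torus lifting a primitive $p$-th
root of unity, then $1+\gamma+\cdots+\gamma^{p-1}$ is zero on $\GG_a$, while it
is invertible on $\BB_I$-valued functions on the torus. This forces the
vanishing.

\begin{remark}
(1) Several ingredients of the first observation come from \cite{CN}: the notion
of rigidity (Sections 3.1.4 and 3.2.8 of loc.\,cit.), its link with nuclearity
(Section 4.2.2), and the adjunction $\eta^*\dashv\eta_*$, which is the case of a
point of the adjunctions in Section 4.1.1. For claim (1) we only shorten the
argument. The main simplification is in claim (2).

(2) Le Bras \cite{LB} computed extensions of $\GG_a$ in low degrees from the
cohomology of affine spaces. The closest result to our Proposition
\ref{vanishing} is the formula $\RHhom_{\VS}(\GG_a,\BB[1/t])=0$ of
Colmez--Gilles--Li--Nizio{\l} \cite{CGLN}. They prove it with the Mac Lane
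resolution and a comparison theorem for affine spaces, and use it to go beyond
perfect complexes. Our decomposition of functions on the torus into eigenspaces
is the familiar one from \cite[Lemma 5.5]{Sch13}, and the way it is used is a
form of the classical ``center kills'' argument. We have not seen elsewhere this
proof of the vanishing, nor the deduction of fully-faithfulness from it by
moving the untilt.

(3) The theorem of Ansch\"utz--Le Bras allows any local field of coefficients
and more general bases. We reprove only the case needed here. What we quote is
foundational: the facts entering the definitions of $\R\tau_*$ and $\R\tau'_*$
(Section \ref{sec-qcoh}), and the facts on vector bundles listed in
Proposition~\ref{facts}.
\end{remark}

\subsubsection*{Organization of the paper}
Section \ref{sec-tvs} describes TVS's as sheaves and studies the rigid ones.
Claims (1) and (3) are proved in Section \ref{sec-proj}, and claim (2) in
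Section \ref{sec-perf}.

\subsubsection*{Notation and conventions}
We fix $S\in\sPerf_C$. Perfectoid spaces and profinite sets are bounded by a
cardinal chosen as in \cite[Lemma 4.1]{SchD}. The site $S_{\proet}$ is the
category $\Perf_S$ of affinoid perfectoids $Y=\Spa(R_Y,R_Y^+)$ over $S$ with the
pro-\'etale topology, ringed by $\uQ:Y\mapsto\scc(|Y|,\Q_p)$. Its strictly
totally disconnected objects form a basis $\sPerf_S$, which is stable under
$Y\mapsto Y\times T$ for $T$ profinite \cite[Lemmas 7.18, 7.19]{SchD}.

Derived categories are unbounded $\infty$-categories. We write $[A\to B]$ for
the mapping fiber. A subcategory is thick if it is stable under shifts, cones,
and retracts. For an object $U$ of a site ringed by $\uQ$, we denote by $\uQ[U]$
the free module on $U$; it is flat.

\section{Topological Vector Spaces}\label{sec-tvs}
In this section we realize TVS's as sheaves on a site, so that ordinary sheaf
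theory applies to them. We then show that nothing is lost when we forget the
topology of a rigid TVS.

\subsection{Enriched presheaves as sheaves}
\subsubsection{The site of pairs}
For $Y',Y\in\sPerf_S$, let $\uHom_S(Y',Y)$ be the condensed set
$T\mapsto\Hom_S(Y'\times T,Y)$. An {\em enriched presheaf} $\sn$ is a family of
condensed sets $\sn(Y)$, $Y\in\sPerf_S$, with a unital and associative action
$\uHom_S(Y',Y)\times\sn(Y)\to\sn(Y')$. Write $\sn(Y,T):=\sn(Y)(T)$. The action
attaches to every $f:Y'\times T\to Y$ a map $f^*:\sn(Y,T)\to\sn(Y',T)$,
naturally in $T$.

Let $S^{\enr}$ be the category of pairs $(Y,T)$, with $Y\in\sPerf_S$ and $T$
profinite, in which
\begin{equation}\label{pairs}
\Hom\big((Y',T'),(Y,T)\big):=\Hom_S(Y'\times T',Y)\times\scc(T',T).
\end{equation}
To compose morphisms, we view $(f,g)$ as a map $Y'\times T'\to Y\times T$ lying
over $g$. The coverings are the families $\{(Y,T_i)\to(Y,T)\}$ coming from
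finite jointly surjective families $\{T_i\to T\}$. The pullback of such a family
to $(Y',T')$ is $\{(Y',T'\times_TT_i)\}$, so we get a site.

Let $(f,g)$ act on an enriched presheaf by $f^*g^*$. The axioms of the action
say exactly that this defines a presheaf on $S^{\enr}$, and the sheaf condition
says that each $\sn(Y)$ is a condensed set. Hence {\em enriched presheaves are
the sheaves on $S^{\enr}$}. Sheafification involves only the variable $T$, so
the tensor product of abelian sheaves is the objectwise condensed one.

A sheaf $\sff$ on $S_{\proet}$ gives a sheaf on $S^{\enr}$:
$$
\pi_*\sff:(Y,T)\mapsto\sff(Y\times T).
$$
We ring $S^{\enr}$ by $\pi_*\uQ$, still denoted by $\uQ$. The category
$\underline{\sd}(S,\Q_p)$ of Theorem \ref{main} is the derived category of
enriched presheaves of $\uQ$-modules. By the above, it is the derived category
of the ringed site $S^{\enr}$, with its usual tensor product and its usual
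internal Hom, which we denote by $\RHhom_{\TVS}$. If $T$ is extremally
disconnected, evaluation at $(Y,T)$ is exact. Every object is covered by such a
pair.

\subsubsection{Underlying presheaves}
Both $S_{\proet}$ and $S^{\enr}$ map to the topos of presheaves on $\sPerf_S$,
ringed by $\uQ$.

\vskip2mm
($\bullet$) {\em The morphism $\iota$.} Let $\iota_*\sff$ be the restriction to
$\sPerf_S$ of a sheaf $\sff$ on $S_{\proet}$. Since $\sPerf_S$ is a basis,
$\iota_*$ has an exact left adjoint $\iota^*$, given by sheafification, and
$\iota^*\iota_*={\rm Id}$. Applying this to $K$-injective complexes gives
$\iota^*\R\iota_*\simeq{\rm Id}$.

\vskip2mm
($\bullet$) {\em The morphism $\eta$.} Let $\eta_*\sn:Y\mapsto\sn(Y,*)$. This
functor forgets the topology; it is exact, and $\eta_*\pi_*=\iota_*$. By
\eqref{pairs}, the functor $(Y,T)\mapsto Y\times T$ is left adjoint to
$Y\mapsto(Y,*)$. The unit is the map
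$$
e_{Y,T}:(Y,T)\to(Y\times T,*)
$$
given by the identity of $Y\times T$. Therefore $\eta_*$ has an exact left
adjoint $\eta^*$, which sends a presheaf $A$ to the sheafification of
$(Y,T)\mapsto A(Y\times T)$. The counit $\eta^*\eta_*\sn\to\sn$ is the
sheafification of
\begin{equation}\label{rigmap}
e_{Y,T}^*:\sn(Y\times T,*)\to\sn(Y,T).
\end{equation}

Both $\iota^*$ and $\eta^*$ send $\uQ$ to $\uQ$. So $\iota$ and $\eta$ are flat
morphisms of ringed topoi.

\subsection{Rigid Topological Vector Spaces}
\subsubsection{Comparison maps}
Let $\Phi$ be a lax monoidal functor between closed symmetric monoidal
categories, with cup product
$\Phi\sff\otimes\Phi\sg\to\Phi(\sff\otimes\sg)$. We denote by
$$
c_\Phi(\sff,\sg):\Phi\RHhom(\sff,\sg)\to\RHhom(\Phi\sff,\Phi\sg)
$$
the adjoint of the cup product followed by evaluation. The canonical maps of
Theorem \ref{main} are $c_{\R\pi_*}$ and $c_{\R\tau_*}$. For a composite
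functor, the definition gives
\begin{equation}\label{chain}
c_{\Psi\Phi}(\sff,\sg)=c_\Psi(\Phi\sff,\Phi\sg)\circ\Psi\big(c_\Phi(\sff,\sg)\big).
\end{equation}

\begin{lemma}\label{formal}
Let $f$ be a flat morphism of ringed topoi. If the counit $f^*\R f_*\sm\to\sm$
is a quasi-isomorphism, then so is $c_{\R f_*}(\sm,\sn)$, for every $\sn$.
\end{lemma}
\begin{proof}
Since $f^*$ is monoidal and left adjoint to $\R f_*$, we have, for every complex
$A$,
\begin{equation}\label{adj}
\R f_*\RHhom(f^*A,\sn)\simeq\RHhom(A,\R f_*\sn).
\end{equation}
The map $c_{\R f_*}(\sm,\sn)$ is the pullback along the counit, followed by
\eqref{adj} for $A=\R f_*\sm$.
\end{proof}
In particular, $c_{\R\iota_*}$ is always a quasi-isomorphism.

\subsubsection{Forgetting the topology}
We need only the following part of the rigidity condition of \cite{CN}.

\begin{definition}
A complex $\sn\in\underline{\sd}(S,\Q_p)$ is {\em rigid} if \eqref{rigmap} is a
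quasi-isomorphism for all $Y\in\sPerf_S$ and all extremally disconnected $T$.
\end{definition}
Rigid complexes form a thick subcategory.

\begin{proposition}\label{rigid}
Let $\sm,\sn$ be rigid.
\begin{enumerate}
\item The counit $\eta^*\eta_*\sm\to\sm$ is a quasi-isomorphism. Hence $\eta_*$
is fully faithful on rigid complexes.
\item The complex $\RHhom_{\TVS}(\sm,\sn)$ is rigid.
\end{enumerate}
\end{proposition}
\begin{proof}
The cohomology presheaves of the cone of \eqref{rigmap}, for $\sm$, vanish on
the pairs with $T$ extremally disconnected. These pairs cover every object, so
the sheafified cone is acyclic. This is (1).

For (2), let $T$ be extremally disconnected and let $\sk_T$ be the cone of
$e_{S,T}:\uQ[(S,T)]\to\uQ[(S\times T,*)]$. By \eqref{pairs}, the product of
$e_{S,T}$ with $(Y,*)$ is $e_{Y,T}$. Thus, for any complex $\sn'$, the value of
$\RHhom(\sk_T,\sn')$ at $(Y,*)$ is the fiber of the map \eqref{rigmap} for
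$\sn'$. It follows that $\sn'$ is rigid if and only if
$\eta_*\RHhom(\sk_T,\sn')=0$ for all such $T$. Now (1) and \eqref{adj} give
\begin{align*}
\eta_*\RHhom\big(\sk_T,\RHhom(\sm,\sn)\big)
&\simeq\eta_*\RHhom\big(\eta^*\eta_*\sm,\RHhom(\sk_T,\sn)\big)\\
&\simeq\RHhom\big(\eta_*\sm,\eta_*\RHhom(\sk_T,\sn)\big)=0.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{forget}
Let $\Phi$ be a lax monoidal functor from a closed symmetric monoidal category
to $\underline{\sd}(S,\Q_p)$ whose values are rigid. If $c_{\eta_*\Phi}$ is a
quasi-isomorphism, then so is $c_\Phi$.
\end{corollary}
\begin{proof}
By Proposition \ref{rigid}, $c_\Phi(\sff,\sg)$ is a map between rigid complexes,
so we may test it after applying $\eta_*$. We conclude by \eqref{chain}, since
$c_{\eta_*}(\Phi\sff,\Phi\sg)$ is a quasi-isomorphism by Lemma \ref{formal}.
\end{proof}

\begin{remark}\label{cup}
If $\sm,\sn$ are rigid, then
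$\sm\otimes^{\LL}\sn\simeq\eta^*(\eta_*\sm\otimes^{\LL}\eta_*\sn)$. So, if
$\Phi$ has rigid values, a cup product on $\eta_*\Phi$ lifts uniquely to $\Phi$.
The cup products of \cite{CN} on $\R\pi_*$ and $\R\tau_*$ induce on the
underlying presheaves the usual cup products of pro-\'etale and of coherent
cohomology. In the situation of Theorem \ref{main} this characterizes them, and
it is all we use about them.
\end{remark}

\section{Projection functors}\label{sec-proj}
We check here that Vector Spaces and nuclear complexes have rigid images, and we
deduce the first and the third claims of Theorem \ref{main}.

\subsection{Vector Spaces}
\begin{proof}[Proof of Theorem \ref{main}\,{\rm(1)}]
If $\mathcal I$ is a $K$-injective complex representing $\sff$, then
$\R\pi_*\sff=\pi_*\mathcal I$, and \eqref{rigmap} is the identity of
$\mathcal I(Y\times T)$. So $\R\pi_*\sff$ is rigid. Moreover,
$\eta_*\R\pi_*=\R\iota_*$ and $c_{\R\iota_*}$ is a quasi-isomorphism. By
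Corollary \ref{forget}, so is $c_{\R\pi_*}$. Taking sections over the final
object $(S,*)$ gives fully-faithfulness.
\end{proof}

\subsection{Quasi-coherent sheaves}\label{sec-qcoh}
\subsubsection{The curve}
Let $Y\in\Perf_C$, and let $I=[s,r]\subset(0,\infty)$ have rational endpoints,
as will all our intervals. Let $\sy_{Y,I}=\Spa(\B_{Y,I},\B_{Y,I}^+)$ be the
locus $|p|^r\le|[p^\flat]|\le|p|^s\neq0$ in $\Spa W(R_Y^{\flat+})$. The curve
$X_Y$ is obtained from $\sy_{Y,[1,p]}$ by gluing its two ends with the
Frobenius~$\varphi$.

Let $\sa_{Y,I}:=(\B_{Y,I},\B^+_{Y,I})_{\Box}$ be the associated analytic ring
\cite[Th.~3.28]{And}. The category ${\rm QCoh}(X_Y)$ is glued from the
categories $\sd(\sa_{Y,I})$ by analytic descent \cite[Th.~1.6]{And}. We write
$\RHhom_{\FF}$ for its internal Hom, and $\sff_Y$ for the derived pullback to
$X_Y$ of $\sff\in{\rm QCoh}(X_S)$.

We drop $I$ from the notation when it is fixed. For $T$ profinite, we have
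$\B_{Y\times T}=\scc(T,\B_Y)$ and $\B^+_{Y\times T}=\scc(T,\B^+_Y)$. Every
element of the second ring is the sum of a topologically nilpotent element and
of a locally constant function, which is integral over $\B_Y^+$. Such elements
impose no new completeness condition \cite[Sec.~3.3]{And}. Hence a module, or a
complex, over $\scc(T,\B_Y)$ is $\sa_{Y\times T}$-complete if and only if it is
$\sa_Y$-complete, and
\begin{equation}\label{induced}
(-)\otimes_{\sa_Y}\sa_{Y\times T}\simeq\scc(T,\B_Y)\otimes_{\sa_Y}(-),
\end{equation}
both for the underived and for the derived tensor products.

\subsubsection{The topological projection}
We recall the functor $\R\tau_*$ of \cite[Sec.~4.2.2]{CN}. Fix $I$. For a
complete $\sa_S$-module $M$, put $M_Y:=M\otimes_{\sa_S}\sa_Y$. By
\eqref{induced}, the inclusion of constant functions extends to a
$\scc(T,\B_Y)$-linear map
$$
\delta:M_{Y\times T}\simeq\scc(T,\B_Y)\otimes_{\sa_Y}M_Y\to\uHom(\Z[T],M_Y).
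$$
Let $f:Y'\times T\to Y$ act by
$\delta\circ f^*:M_Y\to\uHom(\Z[T],M_{Y'})$. This is the only map that is
semilinear over $f^*:\B_Y\to\scc(T,\B_{Y'})$ and compatible with the maps from
$M$. By uniqueness, the action is unital and associative. So $Y\mapsto M_Y$ is
an enriched presheaf of $\uQ$-modules, and its map \eqref{rigmap} is the value
of $\delta$ at $*$.

Applying this construction to $K$-projective resolutions defines a functor
$\R\tau_{I,*}:\sd(\sa_{S,I})\to\underline{\sd}(S,\Q_p)$. For
$\sff\in{\rm QCoh}(X_S)$, we apply it to the pullback of $\sff$ to $\sy_{S,I}$,
and we set
\begin{equation}\label{fiber}
\R\tau_*\sff:=\big[\R\tau_{[1,p],*}\sff
\xrightarrow{\ {\rm res}-\varphi^*\ }\R\tau_{[1,1],*}\sff\big].
\end{equation}
The presheaf $\eta_*\R\tau_*\sff$ is $Y\mapsto\R\Gamma(X_Y,\sff_Y)$, taken
without topology.

Recall that $N\in\sd(\sa_Y)$ is {\em nuclear} \cite[Def.~5.30]{And} if, for all
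extremally disconnected $T$, the natural map
\begin{equation}\label{nuclear}
\big(\sa_Y[T]^\vee\otimes^{\LL}_{\sa_Y}N\big)(*)\to N(T)
\end{equation}
is a quasi-isomorphism; here $\sa_Y[T]^\vee=\scc(T,\B_Y)$. Perfect complexes are
nuclear. Base change preserves nuclearity, since it preserves colimits and basic
nuclear objects \cite[Th.~8.6]{CS}. The objects of ${\rm Nuc}(X_S)$ are those
which are nuclear on affinoids; this condition is local \cite[Sec.~5.3]{And}.

\begin{lemma}\label{nucrigid}
If $\sff\in{\rm Nuc}(X_S)$, then $\R\tau_*\sff$ is rigid.
\end{lemma}
\begin{proof}
By \eqref{induced}, the map \eqref{rigmap} for $\R\tau_{I,*}\sff$ is the map
\eqref{nuclear} for the pullback $N$ of $\sff$ to $\sy_{Y,I}$, which is nuclear.
So both terms of \eqref{fiber} are rigid.
\end{proof}

\subsubsection{The algebraic projection}
For nuclear $\sff$, the presheaf $Y\mapsto\R\Gamma(X_Y,\sff_Y)$ satisfies
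pro-\'etale hyperdescent \cite[Rem.~2.2.2, Lemma 5.3.1, Rem.~5.3.2]{ALBM}. This
is what allows one to define $\R\tau'_*$: as in \cite[Sec.~4.2.3]{CN},
$\R\tau'_*\sff$ is this presheaf, viewed as a Vector Space. In our notation,
$\R\tau'_*:=\iota^*\eta_*\R\tau_*$, and hyperdescent says that the unit
\begin{equation}\label{descent}
\eta_*\R\tau_*\sff\to\R\iota_*\R\tau'_*\sff
\end{equation}
is a quasi-isomorphism.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(3)}]
The complexes $\R\tau_*\sff$ and $\R\pi_*\R\tau'_*\sff$ are rigid. So
Proposition \ref{rigid} and \eqref{descent} give natural quasi-isomorphisms
\[
\R\tau_*\sff\xleftarrow{\sim}\eta^*\eta_*\R\tau_*\sff
\xrightarrow{\sim}\eta^*\R\iota_*\R\tau'_*\sff
=\eta^*\eta_*\R\pi_*\R\tau'_*\sff\xrightarrow{\sim}\R\pi_*\R\tau'_*\sff.\qedhere
\]
\end{proof}

\section{Fully-faithfulness for perfect complexes}\label{sec-perf}
It remains to prove the second claim of Theorem \ref{main}. We first attach to
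an untilt of $C^\flat$ a pair of generators of $\Perf(X_S)$. Then we prove the
vanishing result, and we conclude by letting the untilt vary.

\subsection{Generators}
Let $v$ be the valuation of $C^\flat$ such that $v(p^\flat)=1$, and let
$\Ainf:=W(\so_{C^\flat})$. For $\zeta\in1+\mathfrak m_{C^\flat}$,
$\zeta\neq1$, the element
$$
\xi:=1+[\zeta]+\cdots+[\zeta]^{p-1}\in\Ainf
$$
is primitive of degree one. It defines an algebraically closed untilt
$C_\zeta:=\Ainf[1/p]/\xi$ of $C^\flat$, and hence an untilt $Y_\zeta$ of
$Y^\flat$ for every $Y\in\Perf_C$. Let
$$
\GG_\zeta:Y\mapsto\so(Y_\zeta)=W(R_Y^{\flat+})[1/p]/\xi
$$
be the corresponding additive group; it is a sheaf of $\uQ$-algebras on
$S_{\proet}$. We quote the following standard facts.

\begin{proposition}\label{facts}
Let $Y\in\Perf_C$.
\begin{enumerate}
\item {\rm(\cite[Prop.~II.2.1 and its proof]{FS})} The presheaf
$\BB_I:Y\mapsto\B_{Y,I}$ is a pro-\'etale sheaf, with no higher cohomology on
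affinoid perfectoids.
\item {\rm(\cite[Prop.~II.2.5(ii)]{FS})} The natural map
$\R\Gamma_{\proet}(Y,\uQ)\to\R\Gamma(X_Y,\so)$ is a quasi-isomorphism.
\item {\rm(\cite[Prop.~II.2.3]{FS})} The untilt $Y_\zeta$ is a Cartier divisor
in $X_Y$. Its structure sheaf $\so_\zeta$ sits in an exact sequence
$0\to\so\to\so(1)\to\so_\zeta\to0$, which is pulled back from $Y=\Spa(C,\so_C)$.
\item {\rm(Kedlaya--Liu, see \cite[Th.~II.2.6]{FS})} Every vector bundle on
$X_Y$ is a quotient of $\so(n)^{\oplus m}$ for some $n\in\Z$ and $m\geq0$.
\item {\rm(\cite[Prop.~2.6]{AnLB})} Every perfect complex on $X_Y$ is
quasi-isomorphic to a bounded complex of vector bundles\footnote{This is an
algebraic lemma on gluing perfect complexes. It is independent of the
computations of extensions in \cite{AnLB}.}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{generators}
As a thick subcategory, $\Perf(X_S)$ is generated by $\{\so,\so(1)\}$. For every
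$\zeta$, it is also generated by $\{\so,\so_\zeta\}$.
\end{lemma}
\begin{proof}
By Proposition \ref{facts}(3), the two pairs generate the same thick
subcategory. We have $\so_\zeta(n)\simeq\so_\zeta$, since a line bundle on
$\Spa(C_\zeta)$ is trivial. Twisting the exact sequence, we see that this
subcategory contains all the $\so(n)$.

Let $\se$ be a vector bundle. Using (4) twice, we get an exact sequence of
vector bundles $0\to\se'\to\spp_1\to\spp_0\to\se\to0$, where the $\spp_i$ are
finite sums of $\so(n)$'s. Its class lies in $H^2(X_S,\se^\vee\otimes\se')$.
This group is zero, because the cohomology of a vector bundle is computed by the
two-term complex \eqref{fiber}. Hence $\se$ is a retract of the cone of
$\spp_1\to\spp_0$. We conclude by (5).
\end{proof}

Set $\R\tau'_{I,*}:=\iota^*\eta_*\R\tau_{I,*}$. The line bundles $\so(n)$ are
trivial on $\sy_{S,I}$, so Proposition \ref{facts} gives
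\begin{equation}\label{values}
\R\tau'_{I,*}\so(n)\simeq\BB_I,\qquad
\uQ\xrightarrow{\sim}\R\tau'_*\so,\qquad
\R\tau'_*\so_\zeta\simeq\GG_\zeta.
\end{equation}

\begin{remark}\label{perfdescent}
For perfect $\sff$, one does not need \cite{ALBM} to see that \eqref{descent} is
a quasi-isomorphism. By Lemma \ref{generators}, we may take $\sff=\so(n)$. Then
this follows from \eqref{fiber} and Proposition \ref{facts}(1).
\end{remark}

\subsection{A vanishing result}
For $q\in\Z[1/p]$, put
$$
\xi_q:=1+[\zeta^q]+\cdots+[\zeta^q]^{p-1}\in\Ainf.
$$
Thus $\xi_0=p$ and $\xi_{p^n}=\varphi^n(\xi)$. The zeros of the $\varphi^n(\xi)$
have their radii in the set
$$
Z_\zeta:=\Big\{\frac{p^n}{(p-1)\,v(\zeta-1)}\ :\ n\in\Z\Big\}\subset(0,\infty).
$$
Let $\B_I$ be the ring $\B_{Y,I}$ for $Y=\Spa(C,\so_C)$. It is a Banach algebra
for the supremum $\|\cdot\|$ of the Gauss norms with radii in $I$
\cite[Ch.~1]{FF}. This norm is at most $1$ on $\Ainf$, and
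$$
\|p^k[a]\|=\max_{\rho\in I}\,p^{-k-\rho v(a)},\qquad k\in\Z,\ a\in C^\flat.
$$

\begin{lemma}\label{estimate}
If $I\cap Z_\zeta=\emptyset$, then every $\xi_q$ is invertible in $\B_I$, and
$\|\xi_q^{-1}\|\le p$.
\end{lemma}
\begin{proof}
Write $\xi_q=[a]+pb$, with $a=(\zeta^q-1)^{p-1}$ and $b\in\Ainf$. In the Witt
vectors of the residue field of $C^\flat$, the element $\xi_q$ becomes $p$ and
$[a]$ becomes $0$, so $b$ becomes $1$. Hence $b$ is a unit of the local ring
$\Ainf$.

If $q=0$, then $v(a)=\infty$. If $q=p^nm$, with $m$ an integer prime to $p$,
then $v(a)=(p-1)p^nv(\zeta-1)$. In both cases $\rho v(a)\ne1$ for all
$\rho\in I$. Since $I$ is a compact interval, there are two possibilities.
\begin{itemize}
\item We have $\rho v(a)>1$ on $I$. Then $\|[a]/pb\|<1$, so
$\xi_q=pb\,(1+[a]/pb)$ is invertible and $\|\xi_q^{-1}\|\le\|p^{-1}\|=p$.
\item We have $\rho v(a)<1$ on $I$. Then $\|pb/[a]\|<1$, so
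$\xi_q=[a]\,(1+pb/[a])$ is invertible and
$\|\xi_q^{-1}\|\le\|[a^{-1}]\|<p$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{vanishing}
If $I\cap Z_\zeta=\emptyset$, then $\RHhom_{\VS}(\GG_\zeta,\BB_I)=0$.
\end{proposition}
\begin{proof}
Write $H(-):=\RHhom_{\VS}(-,\BB_I)$. Let $\TT:Y\mapsto(R_Y^{\flat+})^\times$ be
the perfectoid torus. Let $\gamma$ be the automorphism of $\uQ[\TT]$ given by
translation by $\zeta\in\TT(S)$, and set
$$
\Sigma:=1+\gamma+\cdots+\gamma^{p-1}.
$$

{\bf Step 1.} {\em The map $H(\Sigma)$ is invertible.} For $Y\in\Perf_S$, the
product $\TT\times Y$ is the affinoid perfectoid whose tilt has ring of integers
$R_Y^{\flat+}\langle z^{\pm1/p^\infty}\rangle$. The Witt vectors of this ring
are the $(p,[p^\flat])$-adic completion of $\bigoplus_qW(R_Y^{\flat+})[z^q]$,
and the inequalities attached to $I$ involve only $p$ and $[p^\flat]$. Together
with Proposition \ref{facts}(1), this gives
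$$
\R\Gamma\big(Y,H(\uQ[\TT])\big)=\R\Gamma_{\proet}(\TT\times Y,\BB_I)
=\Big\{\sum_{q\in\Z[1/p]}b_q[z^q]\ :\ b_q\in\B_{Y,I},\ b_q\to0\Big\}.
$$
Here $\gamma$ acts by $z\mapsto\zeta z$. So $\Sigma$ multiplies $b_q$ by
$\xi_q$. This is a bijection because, by Lemma \ref{estimate}, the $\xi_q^{-1}$
exist and are bounded.

\vskip2mm
{\bf Step 2.} {\em The operator $\Sigma$ kills $\GG_\zeta$.} Denote by
$\langle u\rangle$ the generator of $\uQ[\TT]$ attached to a section $u$ of
$\TT$. Consider the $\uQ$-linear maps
$$
\GG_\zeta\xrightarrow{\ s\ }\GG_\zeta\otimes_{\uQ}\uQ[\TT]
\xrightarrow{\ \mu\ }\GG_\zeta,\qquad
s(x)=x\otimes\langle1\rangle,\quad \mu(x\otimes\langle u\rangle)=[u]\,x.
$$
We have $\mu\circ s={\rm Id}$ and $\mu\circ(1\otimes\Sigma)=\xi\mu=0$.

\vskip2mm
{\bf Step 3.} {\em Conclusion.} Since $\uQ[\TT]$ is flat,
$H(1\otimes\Sigma)$ is obtained by applying $\RHhom_{\VS}(\GG_\zeta,-)$ to
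$H(\Sigma)$. So it is invertible by Step 1. By Step 2,
$H(1\otimes\Sigma)\circ H(\mu)=0$, hence $H(\mu)=0$. The identity of
$H(\GG_\zeta)$ is $H(s)\circ H(\mu)$, so it is zero.
\end{proof}

\subsection{End of the proof}
We can now prove the case of the theorem of Ansch\"utz--Le Bras that we need.

\begin{theorem}\label{algebraic}
For $\sff,\sg\in\Perf(X_S)$, the following map is a quasi-isomorphism:
$$
c_{\R\tau'_*}(\sff,\sg):\R\tau'_*\RHhom_{\FF}(\sff,\sg)\to
\RHhom_{\VS}(\R\tau'_*\sff,\R\tau'_*\sg).
$$
\end{theorem}
\begin{proof}
For an interval $I$, restriction from the curve to the annulus and the cup
product give a pairing
$\R\tau'_{I,*}\RHhom_{\FF}(\sff,\sg)\otimes^{\LL}\R\tau'_*\sff\to\R\tau'_{I,*}\sg$.
Denote its adjoint by
$$
c_I(\sff,\sg):\R\tau'_{I,*}\RHhom_{\FF}(\sff,\sg)\to
\RHhom_{\VS}(\R\tau'_*\sff,\R\tau'_{I,*}\sg).
$$
It is a natural transformation between functors that are exact in $\sff$ and in
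$\sg$.

\vskip2mm
{\bf Step 1.} {\em If $I\cap Z_\zeta=\emptyset$ for some $\zeta$, then $c_I$ is
a quasi-isomorphism.} By Lemma \ref{generators}, we may assume that
$\sg\in\{\so,\so(1)\}$ and $\sff\in\{\so,\so_\zeta\}$. We use the
identifications \eqref{values}.

If $\sff=\so$, then $c_I$ becomes the identity of $\R\tau'_{I,*}\sg$ via the
unit $\uQ\xrightarrow{\sim}\R\tau'_*\so$.

If $\sff=\so_\zeta$, both sides vanish. The target is
$\RHhom_{\VS}(\GG_\zeta,\BB_I)$, which is zero by Proposition \ref{vanishing}.
For the source, note that the preimage in $\sy_{S,I}$ of the divisor
$S_\zeta\subset X_S$ is the union of the zero loci of the $\varphi^n(\xi)$,
$n\in\Z$. It is empty by Lemma \ref{estimate}. So $\so_\zeta$, and with it
$\RHhom_{\FF}(\so_\zeta,\sg)=\so_\zeta^\vee\otimes^{\LL}\sg$, pulls back to zero
on $\sy_{S,I}$.

\vskip2mm
{\bf Step 2.} {\em Gluing.} Take $\zeta_1=1+p^\flat$ and
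$\zeta_2=1+(p^\flat)^{p+1}$. Since $p+1$ is not a power of $p$, the sets
$Z_{\zeta_1}$ and $Z_{\zeta_2}$ are disjoint. Both meet $[1,p]$ in finitely many
points. So there are rational numbers $1=r_0<\cdots<r_m=p$ such that each
interval $[r_{k-1},r_k]$ misses one of the two sets. By \eqref{fiber} and
analytic descent,
$$
\R\tau'_*\simeq\Big[\bigoplus_{k=1}^{m}\R\tau'_{[r_{k-1},r_k],*}\to
\bigoplus_{k=0}^{m-1}\R\tau'_{[r_k,r_k],*}\Big].
$$
The arrow is made of pullbacks along inclusions and along Frobenius. These are
maps over the curve, so they are compatible with the above pairings. Hence
$c_{\R\tau'_*}(\sff,\sg)$ is a finite limit of maps $c_I(\sff,\sg)$, and Step 1
applies to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(2)}]
The category $\Perf(X_S)$ is stable under tensor products and under
$\RHhom_{\FF}$. On this category, $\R\tau_*$ has rigid values by Lemma
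\ref{nucrigid}. Moreover, $\eta_*\R\tau_*\simeq\R\iota_*\R\tau'_*$ by Remark
\ref{perfdescent}, compatibly with cup products since \eqref{descent} is the
unit of a monoidal adjunction. The maps $c_{\R\iota_*}$ and $c_{\R\tau'_*}$ are
quasi-isomorphisms by Lemma \ref{formal} and Theorem \ref{algebraic}. By
\eqref{chain}, so is $c_{\eta_*\R\tau_*}$, and by Corollary \ref{forget}, so is
$c_{\R\tau_*}$. Taking sections over $(S,*)$ gives fully-faithfulness.
\end{proof}

\begin{example}
Take $\zeta=(\zeta_p,\zeta_{p^2},\dots)\in C^\flat$, a compatible system of
primitive roots of unity. Then $C_\zeta=C$ and $\GG_\zeta=\GG_a$. The resolution
of $\so_\zeta$ in Proposition \ref{facts}(3) and Theorem \ref{algebraic} give,
if we ignore Tate twists,
$$
\RHhom_{\VS}(\GG_a,\uQ)\simeq\GG_a[-1],\qquad
\RHhom_{\VS}(\GG_a,\GG_a)\simeq\GG_a\oplus\GG_a[-1].
$$
In \cite{AnLB} these formulas are the starting point for fully-faithfulness;
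here they follow from it.
\end{example}

\end{document}
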